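\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\pdet}{pdet}

\title[Typical cusp cross-sections]{Almost every flat manifold is a cusp cross-section in every arithmetic commensurability class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Call a flat $n$-manifold universal if it is a cusp cross-section in every commensurability class of non-compact arithmetic hyperbolic $(n+1)$-manifolds. Grimbert, McCoy and Sell asked whether the proportion of flat $n$-manifolds that are universal tends to one. We show that it does, and that the exceptions make up a proportion of at most $2^{-0.03n^2}$ for large $n$. The same holds among orientable manifolds.

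The main tools are the holonomy forms of McCoy and Sell, and an enumeration of crystallographic groups according to the rational constituents of their holonomy representations.
\end{abstract}
\maketitle

\section{Introduction}
This paper determines which arithmetic hyperbolic manifolds can have a typical flat manifold as a cusp cross-section, up to commensurability. By work of Long--Reid and McReynolds, each compact flat manifold is a cusp cross-section in some arithmetic commensurability class \cite{LR,McR}. Sell found flat $3$-manifolds that are missing from certain classes \cite{Sell}. McCoy and Sell then showed that the classes containing a flat manifold are determined by its \emph{holonomy forms}, the positive definite rational quadratic forms preserved by its holonomy representation \cite{MS24}. In \cite{MS25} they computed these forms by splitting the representation into rational constituents. By arranging that each constituent carries very few forms, they built flat manifolds in every dimension $n\geq 32$ that occur in just one class.

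We study the opposite behaviour. A flat $n$-manifold will be called \emph{universal} if it is a cusp cross-section in every commensurability class of non-compact arithmetic hyperbolic $(n+1)$-manifolds. When the holonomy group has odd order, this is equivalent to $b_1\geq 3$ \cite{MS24}. Grimbert, McCoy and Sell computed that the universal manifolds account for $70\%$, $59.5\%$, $96.5\%$ and $96.1\%$ of all flat manifolds in dimensions $3,4,5$ and $6$. They asked whether this proportion, and its analogue for orientable manifolds, tends to one \cite[Section~1]{GMS}. We answer both questions. Flat manifolds are counted up to diffeomorphism.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$, the proportion of compact flat $n$-manifolds that are not universal is at most $2^{-0.03n^2}$. The same bound holds among the orientable flat $n$-manifolds and among the non-orientable ones.
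\end{theorem}

In particular the manifolds confined to one class, and the manifolds belonging to a non-arithmetic cusp pair in the sense of \cite{MS25}, are rare.

We refer to a one-dimensional constituent of the rational holonomy representation as a \emph{line}. Three lines make a flat manifold universal, so Theorem~\ref{thm:main} comes from comparing two counts.

\begin{theorem}\label{thm:upper}
For all sufficiently large $n$ and all $k\geq0$, there are at most $2^{0.669n^2+5kn}$ isomorphism classes of $n$-dimensional crystallographic groups with at most $k$ lines.
\end{theorem}

\begin{theorem}\label{thm:lower}
There are at least $2^{0.6999n^2-O(n\log n)}$ orientable flat $n$-manifolds, and at least that many non-orientable ones.
\end{theorem}

The two exponents are close, and the classical estimates do not separate them. Buser's upper bound for the number of crystallographic groups is doubly exponential \cite{Bus}. Schwarzenberger's $2^{n^2-o(n^2)}$ groups \cite{Schw} are not required to be torsion-free, and real Bott manifolds give only the exponent $1/2$ \cite{CMO}. Table~\ref{tab} shows where our exponents come from.

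\begin{table}[h]
\centering
\begin{tabular}{|l|c|l|}\hline
Objects counted & Coefficient of $n^2$ & Reference\\ \hline
Flat manifolds with diagonal holonomy & $\geq0.6999$ & Section~\ref{s:lower}\\ \hline
Gluings of small constituents, without lines & $\leq0.6688$ & Lemma~\ref{lem:submodules}\\ \hline
Lattices in a large constituent & $\leq0.581+o(1)$ & Lemma~\ref{lem:lattices}\\ \hline
Holonomy groups with only large constituents & $o(1)$ & Lemma~\ref{lem:largegroups}\\ \hline
\end{tabular}
\caption{The main contributions to the logarithms of the counts.}\label{tab}
\end{table}

Holonomy forms enter twice. Their rational invariants give the criterion for universality. Viewed as Euclidean metrics, they also limit the ways in which an irreducible constituent can be glued to the others. As in \cite{MS25}, we work one constituent at a time and often restrict to a small subgroup where the calculation is explicit. The use of subdirect products, with small and large factors treated separately, is modelled on the enumeration of permutation groups by Pyber \cite{Pyb}, Lucchini--Menegazzo--Morigi \cite{LMM} and Roney-Dougal--Tracey \cite{RT}. Several results quoted in Section~\ref{s:large} depend on the classification of finite simple groups.

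\subsection*{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:three}, a flat manifold that is not universal has at most two lines. Theorem~\ref{thm:upper} shows that there are at most $2^{0.669n^2+10n}$ such manifolds. Now divide by the bound in Theorem~\ref{thm:lower}. \qed

\subsection*{Remaining questions}
The same comparison shows that almost every flat $n$-manifold has more than $n/200$ lines. The order of decay in Theorem~\ref{thm:main} is correct: exceptions exist for all $n\geq32$ by \cite{MS25}, so Theorem~\ref{thm:upper} with $k=n$ shows that their proportion is at least $2^{-6n^2}$ for large $n$. We have not determined the best constant.

\begin{question}
Is the number of non-universal flat $n$-manifolds $2^{cn^2+o(n^2)}$ for some constant $c$? If so, what is $c$?
\end{question}

\section{Preliminaries}
Logarithms are to base $2$, and $d(G)$ is the least number of generators of $G$. We fix the constants
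\[
\gamma=0.581>\tfrac14\log 5,\qquad \beta=0.6688>\tfrac14\left((1+\gamma)^2+(1-\gamma)^2\right).
\]
A \emph{lattice} for a group $G$ is a finitely generated free abelian group $M$ on which $G$ acts through a finite quotient. It is \emph{irreducible} if $M\otimes\Q$ is. We write $M^*$ for its dual and $M_G$ for its coinvariants. Every lattice has a filtration with irreducible quotients, and the orders of coinvariants and of cohomology groups are submultiplicative along such a filtration. We often use the fact that a non-trivial normal subgroup of an irreducible linear group fixes no non-zero vector.

\subsection{Holonomy representations}
Let $\Gamma$ be a crystallographic group with translation lattice $L$ and holonomy group $G$, and put $V=L\otimes\Q$. We regard $\Gamma$ as a subgroup of $V\rtimes G$. Choose a decomposition $V=\bigoplus V_i$ into irreducible rational representations, the \emph{constituents}. Let $G_i$ be the image of $G$ in $GL(V_i)$ and $P_i$ the image of $\Gamma$ in $V_i\rtimes G_i$. Each $P_i$ is crystallographic, and $\Gamma$ has finite index in $\prod P_i$.

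By the Bieberbach theorems, each dimension contains finitely many crystallographic groups, isomorphisms between them are affine conjugations, and diffeomorphism types of flat manifolds correspond to the torsion-free groups.

\subsection{Holonomy forms}
For $n\geq3$, every commensurability class of non-compact arithmetic hyperbolic $(n+1)$-manifolds is defined by a rational quadratic form $q$ of signature $(n+1,1)$; see \cite{MS24}. A \emph{holonomy form} for $\Gamma$ is a rational form equivalent to a positive definite $G$-invariant form on $V$.

\begin{theorem}[{\cite[Theorem~1.1]{MS24}}]\label{thm:MS}
A compact flat $n$-manifold is a cusp cross-section in the class defined by $q$ if and only if $q$ is equivalent to $f\oplus\langle1,-1\rangle$ for one of its holonomy forms $f$.\qed
\end{theorem}

The next lemma is a case of \cite[Theorem~7.1]{MS24}.

\begin{lemma}\label{lem:three}
A flat manifold with at least three lines is universal.
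\end{lemma}
\begin{proof}
Write $V$ as the sum of three lines and an invariant complement, and let $g$ be an invariant positive definite form on the complement. Any $q$ of signature $(n+1,1)$ is isotropic, so $q\cong f\oplus\langle1,-1\rangle$ with $f$ positive definite. Positive definite forms of rank at least four represent all positive rationals. Splitting off the entries of a diagonalization of $g$ one by one gives $f\cong g\oplus\langle a,b,c\rangle$. Thus $f$ is a holonomy form.
\end{proof}

\subsection{Finite rational groups}
We need three standard facts.
\begin{enumerate}[(F1)]
\item A $p$-subgroup of $GL_n(\Q)$ embeds in the symmetric group of degree $p\lfloor n/(p-1)\rfloor$ \cite[Lecture~I]{Ser}. So it has order at most $p^{2n/(p-1)}$, and its abelian sections have order at most $p^{n/(p-1)}$ by \cite{KP}. It follows that finite subgroups of $GL_n(\Q)$ have order $2^{O(n\log n)}$, and that quotients of $n$-dimensional crystallographic groups of a fixed exponent have order $2^{O(n)}$.
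\item Every finite group $G$ has a nilpotent subgroup mapping onto $G^{\ab}$. Indeed, a minimal such subgroup meets $[G,G]$ inside its own Frattini subgroup.
\item Let $R\leq GL_m(\Q)$ be finite, nilpotent and irreducible. Each non-trivial Sylow subgroup $R_p$ has a faithful irreducible rational representation of dimension $m_p\leq m$. The product $m'$ of the $m_p$ over odd $p$ satisfies $m'\leq m$, and $m_2m'\leq2m$ if $R_2\neq1$.
\end{enumerate}
For (F3), write a complex constituent as a tensor product over the Sylow subgroups. The character fields of the factors are linearly disjoint, and their Schur indices are $1$ for odd $p$ and at most $2$ for $p=2$ \cite{Roq}.

\subsection{Extensions by lattices}
Let $\Delta$ be finitely generated and virtually abelian, let $A$ be a $\Delta$-lattice and put $M=A^*$. By universal coefficients,
\[
t(\Delta,M):=|\Tor H_1(\Delta;M)|=|\Tor H^2(\Delta;A)|.
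\]
If an extension of $\Delta$ by $A$ admits a cocycle to $A\otimes\Q$ that is the identity on $A$, then its class is torsion. There are at most $t(\Delta,M)$ such extensions. In our applications the cocycle will be the translation part in some $P_i$.

\begin{lemma}\label{lem:five}
If $N\lhd\Delta$ acts trivially on $M$, then
$t(\Delta,M)\leq t(\Delta/N,M)\cdot|\Tor(N^{\ab}\otimes M)_\Delta|$.
\end{lemma}
\begin{proof}
The sequence $(N^{\ab}\otimes M)_\Delta\to H_1(\Delta;M)\to H_1(\Delta/N;M)$ is exact. Let $V_N\subseteq V_\Delta$ be the rational spans of the translation lattices of $N$ and $\Delta$. After tensoring with $\Q$, the first map becomes $(V_N\otimes M)_\Delta\to(V_\Delta\otimes M)_\Delta$, which is injective by semisimplicity. So the first map has finite kernel, and the inequality follows.
\end{proof}

\section{Many flat manifolds}\label{s:lower}
We combine the triangular pattern of real Bott manifolds with a random choice of diagonal groups like those of \cite{Schw}.

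\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $D$ be the group of maps $s\mapsto(-1)^\chi s+\psi$ of $\R$, where $\chi\in\F_2$ and $\psi\in\Z$. Then $D/2\Z\cong\F_2^2$, with coordinates $\chi$ and $\psi\bmod2$. Linear functionals $\chi_i,\psi_i$ on $\F_2^d$, for $1\leq i\leq n$, define a map $\F_2^d\to(D/2\Z)^n$. Let $\Gamma\leq D^n$ be the preimage of its image. This group is torsion-free provided that
\begin{equation}\label{eq:cover}
\text{each $x\neq0$ has $\chi_i(x)=0$ and $\psi_i(x)=1$ for some $i$,}
\end{equation}
because an element lying over $x$ then translates the $i$th coordinate by an odd integer.

Put $a=\lfloor0.3n\rfloor$, $c=\lfloor0.29n\rfloor$ and $d=a+c$, and let $x_1,\dots,x_d$ be the coordinate functionals. For $i\leq a$, take $\psi_i=x_i$ and choose $\chi_i$ in the span of $x_1,\dots,x_{i-1}$, distinct from the earlier $\chi_j$. There are $2^{a^2/2-O(n)}$ ways to do so. For $a<i<n$, choose $\chi_i,\psi_i$ uniformly at random. Finally, take $\psi_n=0$ and choose $\chi_n$ so that $\sum\chi_i$ is $0$ or $x_1$, according as we want $\Gamma$ to be orientable or not.

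If one of the first $a$ coordinates of $x$ is non-zero, then the first of these verifies \eqref{eq:cover}. The probability that \eqref{eq:cover} fails for some other $x$ is at most $2^c(3/4)^{n-a-1}$, which tends to zero since $0.29<0.7\log(4/3)$. With probability tending to one, the $\chi_i$ are also distinct and span the dual of $\F_2^d$. In that case the translation lattice is $2\Z^n$ and the coordinate axes are the only lines.

Each subgroup $\Gamma$ arises from at most $2^{cd}$ choices, as this bounds the number of automorphisms of $\F_2^d$ fixing $x_1,\dots,x_a$. An affine conjugation between two of our groups has a signed permutation as its linear part. It therefore permutes the pairs $(\chi_i,\psi_i)$ and replaces some $\psi_i$ by $\psi_i+\chi_i$. So an isomorphism class contains at most $2^nn!$ of the subgroups. The logarithm of the number of classes is at least
\[
\tfrac12a^2+2d(n-a)-cd-O(n\log n)=0.6999n^2-O(n\log n).\qedhere
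\]
\end{proof}

\section{Coinvariants and abelian quotients}
Let $G\leq GL(V)$ be finite and irreducible, with $\dim V=m$. Give $V\otimes\R$ the metric of an invariant positive definite form. A Euclidean lattice has a unique largest sublattice minimizing $\covol^{1/\rk}$ \cite{Gra}. For a $G$-lattice $L\subset V$ this sublattice is invariant, so it is $L$. Thus
\begin{equation}\label{eq:semistable}
\covol(U)\geq\covol(L)^{k/m}\quad\text{for each sublattice $U\leq L$ of rank $k$.}
\end{equation}
Write $\pdet(y)$ for the product of the non-zero singular values of an operator $y$.

\begin{lemma}\label{lem:index}
Let $L'\leq L$ be $G$-lattices spanning $V$, and let $y\in\Z G$ have rank $k>0$ on $V$. If $y$ maps a subgroup of index at most $J$ in $L$ into $L'$, then
\[
\log[L:L']\leq\frac mk\bigl(\log\pdet(y)+\log J\bigr).
\]
\end{lemma}
\begin{proof}
Scale so that $\covol(L)=1$. By \eqref{eq:semistable}, $\covol(yL)=\pdet(y)/\covol(L\cap\ker y)\leq\pdet(y)$. So $L'$ has a sublattice of rank $k$ and covolume at most $J\pdet(y)$. Apply \eqref{eq:semistable} to $L'$.
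\end{proof}

For $g$ of finite order, put $\delta(g)=\sum_{\lambda\neq1}(1-\log|1-\lambda|)$, summed over its eigenvalues with multiplicity. Each term is non-negative.

\begin{lemma}\label{lem:coinv}
Let $M$ be a $G$-lattice of rank $m$.
\begin{enumerate}[(i)]
\item If $M$ is irreducible and non-trivial, then $\log|M_G|\leq m-\delta(g)$ for all $g\in G$. In general $|\Tor M_G|\leq2^m$.
\item If $M$ is irreducible and $m\geq2$, then $|(X\otimes M)_G|\leq|X|^{\gamma m}$ for every finite $G$-module $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $M$ is irreducible and non-trivial. Apply Lemma~\ref{lem:index} to $y=g-1$ and the kernel of $M\to M_G$. If $y$ has rank $k>0$, this gives $\log|M_G|\leq m-m\delta(g)/k$, and the first claim follows. For general $M$, the group $\Tor M_G$ is a quotient of $M'_G$, where $M'$ is the largest sublattice without fixed vectors. Filtering $M'$ finishes (i).

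For (ii) we may assume that $X$ is simple, and then that $G$ acts faithfully on $M$, since otherwise the action on $X$ either factors through that on $M$ or leaves no coinvariants. We first record two bounds. If $G$ contains an element of odd prime order $p$, then Lemma~\ref{lem:index} gives
\begin{equation}\label{eq:oddp}
|M_G|\leq p^{m/(p-1)}.
\end{equation}
If $G$ is a $2$-group, then
\begin{equation}\label{eq:twogroup}
|M_G|\leq2^{m/2}.
\end{equation}
To see this, note that $G$ has cyclic centre. If $G$ is abelian, it contains $g$ with $g^2=-1$, and $\det(1-g)=2^{m/2}$. Otherwise choose a non-central $g$ in the second centre with $g^2$ central, and $h$ not commuting with $g$. Then $gh=-hg$. The squares $g^2$, $h^2$ and $(gh)^2=-g^2h^2$ are central in $\langle g,h\rangle$, and on each constituent $W$ of this subgroup one of them is not the identity. The corresponding element $x$ has only eigenvalues of order at least four on $W$, so $\det(1-x|_W)\leq2^{\dim W/2}$. Multiplying over the constituents proves \eqref{eq:twogroup}.

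The group $(X\otimes M)_G$ is dual to $\Hom_G(M,X^\vee)$, where $X^\vee$ is the dual module. Let $X$ have dimension $s$ over $\F_p$. Then this group has order at most $|X|^{m/s}$, which is enough when $s\geq2$. Now let $s=1$.

Suppose that $p\geq5$. If $G$ acts faithfully on $X$, then it is cyclic of order dividing $p-1$, the module $M/pM$ is multiplicity-free, and the order is at most $p$. Otherwise the kernel of the action fixes no vector of $M$, and (i) gives the bound $2^m\leq p^{m/2}$. If $p=3$, twist $M$ by the sign character of $X$ and use \eqref{eq:oddp} or \eqref{eq:twogroup}.

Finally let $p=2$. By \eqref{eq:oddp} we may assume that $|G|$ has no prime factor greater than $3$, so $G$ is solvable. If $O_3(G)\neq1$, then $M_G$ is a $3$-group. Otherwise $F=O_2(G)$ contains its centralizer in $G$. If $F$ has no lines, apply \eqref{eq:twogroup} to its constituents. If it has a line, then by Clifford's theorem it acts by signs on its isotypic components, which $G$ permutes transitively, and $G\neq F$. The preimage $R$ of $O_3(G/F)\neq1$ does not centralize $F$, so it moves a component. Being normal, it has only orbits of length at least three on the components. A Sylow $3$-subgroup of $R$ therefore has a fixed space of dimension at most $m/3$, and this bounds $\dim(M/2M)_G$.
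\end{proof}

\begin{lemma}\label{lem:ab}
If $\Gamma$ is crystallographic of dimension $n$, then $|\Tor\Gamma^{\ab}|\leq4^{n-b_1(\Gamma)}$. In particular $|G^{\ab}|\leq4^n$ for all finite $G\leq GL_n(\Q)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:five}, $|\Tor\Gamma^{\ab}|\leq|\Tor L_G|\,|G^{\ab}|$. Filter $L$ by constituents, and filter $G$ by the kernels of its actions on $V_1\oplus\dots\oplus V_i$. It is enough to prove $|M_G|\,|G_0^{\ab}|\leq4^m$ when $G$ is non-trivial and irreducible on a lattice $M$ of rank $m$ and $G_0\leq G$. By (F2) and Lemma~\ref{lem:coinv}(i), this follows if every nilpotent $R\leq GL_m(\Q)$ and each of its abelian sections $Z$ satisfy
\begin{equation}\label{eq:nilp}
\log|Z|\leq m+\frac1{|R|}\sum_{g\in R}\delta(g).
\end{equation}
Filtering again, we may assume that $R$ is irreducible. If $R$ is a $2$-group or has odd order, then (F1) and (F3) give $\log|Z|\leq m$.

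Otherwise $R$ has a central cyclic subgroup of order $2p$, with $p$ an odd prime. Multiplying $g$ by its elements multiplies each eigenvalue $\lambda$ by all $2p$th roots of unity. The resulting contributions to $\delta$ add up to $2p-\log|1-\lambda^{2p}|$ if $\lambda^{2p}\neq1$, and to $2p-1-\log2p$ if $\lambda^{2p}=1$. Both exceed $0.4\cdot2p$. So the right side of \eqref{eq:nilp} is at least $1.4m$.

By (F1) and (F3), the left side is at most $m_2+0.7925m'$. If $m_2=1$, this is at most $1.4m$ because $m\geq2$. If $m_2\geq2$, then $R_2$ has an element of order four, so $m\geq4$. This settles the case $m_2=2$. If $4\leq m_2\leq m$, the left side is at most $m_2+1.585m/m_2$, which is convex in $m_2$ and at most $1.4m$ at both endpoints. The last assertion of the lemma follows by considering split extensions.
\end{proof}

\begin{lemma}\label{lem:decay}
For each $\eta>0$ there is an integer $e\geq1$ such that $|eG^{\ab}|\leq2^{\eta n}$ for all $n$ and all finite $G\leq GL_n(\Q)$.
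\end{lemma}
\begin{proof}
By (F2) we may assume that $G$ is nilpotent. By (F3), its odd Sylow subgroups have faithful rational representations whose dimensions add up to at most $n$. So (F1) shows that the primes above a suitable constant $p_0$ contribute at most $2^{\eta n/2}$ to $|G^{\ab}|$.

For $p\leq p_0$, embed $G_p$ in a Sylow subgroup of the symmetric group of degree $2n$. This is a product of iterated wreath products of $\Z/p\Z$. Its bottom $a$ levels form a normal subgroup of exponent dividing $p^a$, and the quotient is a $p$-group of degree at most $2n/p^a$. Hence $|p^aG_p^{\ab}|\leq2^{2n/p^a}$. Take $e=\prod_{p\leq p_0}p^a$ with $a$ large.
\end{proof}

The next lemma is the source of the constant $\beta$.

\begin{lemma}\label{lem:submodules}
Let $Y$ be a crystallographic group of dimension $n$ with no lines. Let $K\lhd Y$ have finite index, and suppose that its holonomy group $\bar K$ fixes no non-zero vector. Then $K^{\ab}$ has at most $2^{\beta n^2+O(n)}$ subgroups invariant under $Y$.
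\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ab}, $|K^{\ab}|\leq4^n$. We claim that for some $g\in Y$, every $g$-invariant section $W$ of $K^{\ab}$ killed by $2$ and $g-1$ has dimension at most $(1+\gamma)n$ over $\F_2$.

Such a section has a part coming from translations and a part coming from $\bar K$. The first is a quotient of the coinvariants of a lattice under $\langle\bar K,g\rangle$. By Lemma~\ref{lem:coinv}(ii), a constituent of this group of dimension $s\geq2$ contributes at most $\gamma s$ to it, and a line contributes at most one. The second part is filtered by elementary abelian sections of the images of $\bar K$ on the constituents $V_i$ of $Y$, all centralized by $g$.

Consider the total contribution of $V_i$, of dimension $m\geq2$. If $\bar K$ has no line in $V_i$, it is at most $\gamma m+m$ by (F1). Otherwise $\bar K$ acts by signs on $r$ isotypic components of $V_i$, which $Y$ permutes transitively. If $r=1$, the contribution is at most $m+1\leq1.5m$. If $r\geq2$, let $x$ be the fraction of the components fixed by $g$. The moved components contain no line of $\langle\bar K,g\rangle$, so the first part contributes at most $(x+\gamma(1-x))m$. The second contributes a section of the permutation module $\F_2^r$ on which $g$ is trivial. Its dimension is at most the number of cycles of $g$, and hence at most $(1+x)m/2$. The mean of $x$ over the holonomy group of $Y$ is $1/r\leq1/2$, so the mean contribution is less than $1.55m$. Averaging over $g$ proves the claim.

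For a finite $\Z[g]$-module $A$, let $\nu(A)$ be its number of submodules, and let $u\in\Z[g]$. A submodule $B$ is determined by $uB\leq uA$ and by the submodule $B/uB$ of $u^{-1}(uB)/uB$. The latter module has order $|\ker u|$ and is killed by $u$. Thus
\[
\nu(A)\leq\nu(uA)\max\nu(A'),
\]
where $A'$ ranges over the sections of order $|A|/|uA|$ killed by $u$. Split $K^{\ab}$ into its localizations at maximal ideals, and apply this inequality repeatedly with $u$ in the maximal ideal. We find that $\nu(K^{\ab})\leq\prod\nu(W_j)$ for some sections $W_j$ that are vector spaces over residue fields $\F_{q_j}$, where the numbers $x_j=\log|W_j|$ add up to at most $2n$. Counting subspaces gives
\[
\log\nu(K^{\ab})\leq\sum_j\frac{x_j^2}{4\log q_j}+O(n).
\]
By the claim, $x_j\leq(1+\gamma)n$ whenever $q_j=2$. By convexity, the sum is at most the larger of $\frac14((1+\gamma)^2+(1-\gamma)^2)n^2$ and $n^2/\log3$. Both are less than $\beta n^2$.
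\end{proof}

\section{Subgroups of groups of exponential order}
In this section we reduce the enumeration of subgroups to the abelian case. We use two results.

The first is due to Schlichting and to Bergman--Lenstra \cite{Schl,BL}. If $U\leq H$ and $[U:U\cap U^x]\leq c$ for all $x\in H$, then there is $M\lhd H$ such that $[U:U\cap M]$ and $[M:U\cap M]$ are bounded in terms of $c$.

The second is the extension by Detomi and Shumyatsky of a theorem of P.~M.~Neumann \cite{DS}. Let $K$ be a subgroup of a finite group $Y$, and suppose that random elements of $K$ and $Y$ commute with probability at least $1/c$. Then there are $T\lhd Y$ and $B\leq K$ such that $[Y:T]$, $[K:B]$ and $|[T,B]|$ are bounded in terms of $c$.

\begin{lemma}\label{lem:structure}
For each $s\geq1$ there is $D$ with the following property. Every finite group $H$ has a subgroup $H_0$ with $d(H_0)\leq(\log|H|)/s$ and normal subgroups $M\leq K$ such that $K/M$ is abelian and the indices $[H:K]$, $[M:M\cap H_0]$ and $[H_0:M\cap H_0]$ are at most $D$.
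\end{lemma}
\begin{proof}
Choose $H_0$ maximizing $|H_0|2^{-sd(H_0)}$. Then $sd(H_0)\leq\log|H|$, and
\begin{equation}\label{eq:greedy}
[\langle H_0,y_1,\dots,y_k\rangle:H_0]\leq2^{sk}\quad\text{for all $k$ and all $y_1,\dots,y_k\in H$.}
\end{equation}
In particular $[H_0:H_0\cap H_0^x]\leq2^s$ for all $x$. So there is $M_1\lhd H$ whose intersection with $H_0$ has bounded index in both.

Let $D_1$ be the Schlichting bound for $c=2^{2s}$. Put $k=D_1+1$ and take any $y_1,\dots,y_k\in H$. Starting from $\langle H_0,y_1,\dots,y_k\rangle$, adjoin elements as long as one can be found that multiplies the order by more than $2^{2s}$. By \eqref{eq:greedy} this stops within $k$ steps, at a group $U$ with $[U:H_0]\leq2^{2sk}$. There is then $M'\lhd H$ such that $U\cap M'$ has index at most $D_1$ in both $U$ and $M'$. Some $y_iy_j^{-1}$ with $i\neq j$ lies in $M'$. As $M'M_1/M_1$ has bounded order, this element has boundedly many conjugates in $H/M_1$.

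Taking the $y_i$ at random shows that a proportion at least $1/k^2$ of the elements of $H/M_1$ have boundedly many conjugates. The commuting probability of $H/M_1$ is therefore bounded below. By \cite{DS}, $H/M_1$ has a normal subgroup $K/M_1$ of bounded index whose derived subgroup $M/M_1$ has bounded order.
\end{proof}

\begin{prop}\label{prop:container}
For all $C,\eta>0$ there is $D$ such that the following holds for large $n$. If $|X|\leq2^{Cn}$, there is a collection of at most $2^{\eta n^2}$ pairs of subgroups $M\lhd K\leq X$ with $K/M$ abelian, such that each $H\leq X$ normalizes both members of some pair satisfying $[H:H\cap K]\leq D$ and $[M:M\cap H]\leq D$.
\end{prop}
\begin{proof}
A group of order at most $2^{Cn}$ has $2^{O(n)}$ subgroups of bounded index and $2^{O(n)}$ tuples of bounded length. Apply Lemma~\ref{lem:structure} to $H$, with $s$ large, and call the resulting groups $H_0$, $M_1$ and $K_1$. There are at most $2^{C^2n^2/s}$ possibilities for $H_0$, and then $2^{O(n)}$ for $M_1$. From now on we work in $N_X(M_1)/M_1$, where $K_1$ is an abelian normal subgroup of $H$ of bounded index $D_1$.

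Start with $Y_1$ equal to the whole ambient group, and fix $s'$ large compared with $D_1$. While some $x\in K_1$ has more than $2^{s'}$ conjugates under $Y_1$, replace $Y_1$ by the centralizer in $Y_1$ of the at most $D_1$ conjugates of $x$ under $H$. Throughout, $Y_1$ contains $K_1$ and is normalized by $H$. There are at most $Cn/s'$ steps, so there are at most $2^{D_1C^2n^2/s'+O(n)}$ possibilities for $Y=HY_1$.

At the end, each element of $K_1$ has boundedly many conjugates in $Y$. By \cite{DS} there are $T\lhd Y$ and $B\leq K_1$ of bounded index with $[T,B]$ of bounded order. The group $[T,B]$ is normal in $T$, so its normal closure $M$ in $Y$ also has bounded order. Let $K/M$ be the centre of $T/M$. Then $K$ contains $B\cap T$, which has bounded index in $H$. Given $Y$, there are $2^{O(n)}$ possibilities for $T$ and $M$. The preimages of $M$ and $K$ in $X$ are the required pair.
\end{proof}

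We also need to know that few holonomy representations can be attached to a given group along a large finite quotient. Fix $m_0$. Choose an integer $E=E(m_0)$ exceeding $|F|^{3m_0+1}$ for every finite $F\leq GL_{m_0}(\Q)$.

Let $P$ be crystallographic of dimension between $2$ and $m_0$, with lattice $L_P$ and irreducible holonomy group $G_P$. If $1\neq R\lhd G_P$, then the sum of the elements of $R$ is zero. Hence
\begin{equation}\label{eq:norm}
[R,\Lambda]\supseteq|R|\Lambda\quad\text{for every invariant sublattice $\Lambda\leq L_P$.}
\end{equation}
It follows that a normal subgroup $N\lhd P$ of finite index at least $E$ lies in $L_P$. We call a representation of a group $\Delta$ \emph{deep} if it is a composite of surjections $\Delta\to P/N\to G_P$ for some such $P$ and $N$.

\begin{lemma}\label{lem:deep}
Let $\eta>0$. If $n$ is large and $\Delta$ is a quotient of an $n$-dimensional crystallographic group $\Gamma$, then $\Delta$ has at most $2^{\eta n}$ deep representations up to rational equivalence.
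\end{lemma}
\begin{proof}
By the choice of $E$, the exponent of $L_P/N$ does not divide $|G_P|^3$. So it is divisible by some $p^a$, where $p^{a-1}$ is the $p$-part of $|G_P|^3$.

Suppose that $p>m_0+1$. Then $p$ is prime to $|G_P|$, so $G_P$ acts faithfully on every composition factor of $L_P/pL_P$. The kernel of the representation, pulled back to $\Gamma$, is thus the centralizer of a chief factor of a finite quotient of $\Gamma$. There are $O(n^2)$ such centralizers. They come from the chief factors of $G$, from the composition factors of $L/pL$ for $p\leq n+1$, and, for larger $p$, from the kernels of the constituents. Each kernel accounts for boundedly many representations.

If $p\leq m_0+1$, there are boundedly many possibilities for $Q=P/(N+p^aL_P)$. Fix one. The surjections $\psi\colon\Delta\to Q$ all factor through one finite group $H$ of order $2^{O(n)}$, by (F1). Apply Lemma~\ref{lem:structure} to $H$ with $s$ large. There are then at most $2^{\eta n/2}$ possibilities for $\psi|_M$.

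If $\psi(K)$ has trivial image in $G_P$, the representation factors through the bounded group $H/K$. Otherwise, two applications of \eqref{eq:norm} show that $\psi(M)\supseteq[\psi(K),\psi(K)]$ contains the image of $|G_P|^2L_P$. A third application shows that the centralizer of $\psi(M)$ in $Q$ has trivial image in $G_P$, because $p^a$ does not divide $|G_P|^3$. Since $\psi|_M$ determines $\psi$ modulo this centralizer, it determines the representation.
\end{proof}

\section{Constituents of large dimension}\label{s:large}
Each lemma in this section is asserted for every $\eta>0$, once $m_0$ is sufficiently large in terms of $\eta$. We call a constituent \emph{large} if its dimension exceeds $m_0$, and \emph{small} otherwise.

\begin{lemma}\label{lem:generators}
If $G\leq GL_b(\Q)$ is finite and all its constituents are large, then $d(G)\leq\eta b$, and each normal subgroup of $G$ is the normal closure of at most $\eta b$ elements.
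\end{lemma}
\begin{proof}
A finite irreducible subgroup of $GL_m(\Q)$ is generated by $O(m/\sqrt{\log m})$ elements \cite{LMM}. Let $G$ be such a group and $1\neq N\lhd G$. The group $W=\{(x,y)\in G^2:xN=yN\}$ becomes irreducible in dimension $2m$ once we adjoin the swap of the factors. So $d(W)=o(m)$. If the pairs $(x_j,y_j)$ generate $W$, then $N$ is the normal closure of the elements $x_jy_j^{-1}$. This proves the irreducible case.

In general, filter a normal subgroup by the kernels of its actions on $V_1\oplus\dots\oplus V_i$, and lift normal generators from each $G_i$. To bound $d(G)$, let $N$ be the kernel of the action on all constituents but the last, $V_i$. Lifts of generators of $G/N$, together with $d(G_i)$ suitable elements of $N$, generate a subgroup mapping onto $G_i$. Adjoining normal generators of $N$ in $G_i$ gives $G$. Now use induction.
\end{proof}

\begin{lemma}\label{lem:largegroups}
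For large $n$, there are at most $2^{\eta n^2}$ conjugacy classes of finite groups $G\leq GL_b(\Q)$ with $b\leq n$ and only large constituents.
\end{lemma}
\begin{proof}
Up to conjugacy, $G$ lies in a product $X$ of wreath products $Y\wr S_r$, where each $Y\leq GL_k(\Q)$ is finite and primitive. Such a $Y$ has $O(\log k)$ generators \cite{HRD}. Choose a prime $k+1<\ell\leq2k+2$. It does not divide $|Y|$, so an irreducible constituent of the reduction modulo $\ell$ is faithful, and its Brauer character determines the rational representation. By \cite[Proposition~6.1]{JP}, $GL_k(\F_\ell)$ has at most $\ell^{O(kd)}$ conjugacy classes of $d$-generated irreducible subgroups. Hence there are $2^{O(n\log^2n)}$ possibilities for $X$.

We now find an economical generating set for $G$ by the usual random argument; compare \cite{Lub}. Let $r=\log|G|=O(n\log n)$. By Lemma~\ref{lem:generators} we may assume $d(G)\leq\varepsilon n$, with $\varepsilon$ as small as we wish. Consider the maximal subgroups of index $i$.

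If the primitive action has non-abelian socle, its kernel is an intersection of at most two centralizers of chief factors. A finite group has at most $i^{O(1)}$ core-free maximal subgroups of index $i$ \cite{LPS,Lub}. So there are at most $r^2i^{O(1)}$ subgroups of this kind.

The other maximal subgroups are determined by cocycles with values in an abelian chief factor of order $i=p^a$. There are at most $ri^{d(G)}$ of them. Restricting to a Sylow subgroup $G_p$ also gives the bound $ri^{1+d(G_p)}$. If $p>\sqrt n$, then $d(G_p)\leq3\sqrt n$ by (F1).

Choose $\lceil4\sqrt n\rceil$ random elements of $G$, and $\lfloor2\varepsilon n\rfloor$ random elements of a Sylow subgroup $G_p$ for each $p\leq\sqrt n$. A random element of $G$ lies in a given subgroup of index $i$ with probability $1/i$. So does a random element of $G_p$ if $i$ is a power of $p$. By the union bound, our elements generate $G$ with positive probability. Those chosen from $G_p$ generate a group needing at most $2n/(p-1)$ generators.

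We can thus specify $G$ by $O(\sqrt n)$ elements and Sylow subgroups of $X$, together with $\min(2\varepsilon n,2n/(p-1))$ elements of the chosen Sylow $p$-subgroup for each $p\leq\sqrt n$. By (F1), the logarithm of the number of choices is at most
\[
O(n^{3/2}\log n)+\sum_p\min\Bigl(2\varepsilon n,\frac{2n}{p-1}\Bigr)\frac{2n\log p}{p-1}=O(\sqrt\varepsilon\,n^2)+o(n^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:H2}
If $G$ acts faithfully and irreducibly on a lattice $A$ of rank $m>m_0$, then $|H^2(G;A)|\leq2^{\eta m^2}$.
\end{lemma}
\begin{proof}
Put $T=A\otimes\R/\Z$, so that $H^2(G;A)=H^1(G;T)$. This is the component group of the closed subgroup $Z^1(G;T)\leq T^{d(G)}$, so it has at most $d(G)m=o(m^2)$ generators. Let $R$ be a minimal normal subgroup of $G$. By Lemma~\ref{lem:coinv}(i), $|T^R|=|(A^*)_R|\leq2^m$. The kernel of restriction to $R$ therefore has order at most $2^{md(G)}$. It remains to bound the image $U\leq H^2(R;A)$.

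Suppose first that $R=(\Z/p\Z)^k$, so that $k\leq m/(p-1)$. For an irreducible $R$-lattice $A'$, the group $H^2(R;A')$ is killed by $p$ and has at most $k\rk A'$ generators. Hence $|H^2(R;A')|\leq p^{k\rk A'}$ for every $R$-lattice $A'$. This suffices if $p$ is large in terms of $\eta$.

For each remaining $p$, fix a large integer $a$. By averaging, some $a$ elements of $R$ generate a subgroup $R_0$ with $\rk A^{R_0}\leq m/p^a$. The sum of the elements of $R_0$ acts as zero on $A/A^{R_0}$ and as $|R_0|$ on its $R$-cohomology. So $p^aU$ lies in the image of $H^2(R;A^{R_0})$, and
\[
|U|\leq p^{ad(G)m}\,p^{km/p^a}.
\]
This suffices as well.

Suppose now that $R=S^k$ with $S$ non-abelian and simple. Then $k\leq m$ by (F1), and each quotient of $R$ has $O(\log m)$ generators \cite{Wie}. It is enough to prove $\log|H^2(R;A')|=O(w\log m)$ for each irreducible subquotient $A'$ of $A|_R$, where $w=\rk A'$. Some factor $S$ fixes no vector of $A'$. Using restriction as above, we need only bound $H^2(S;A')$.

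The group $S$ has a generating set of size at most seven and diameter $O(\log|S|)$ \cite{BKL}. It therefore has a presentation on these generators with relators of length at most $\ell=O(m\log m)$. The order of $H^2(S;A')$ is the order of the torsion in the cokernel of the Fox matrix, regarded as a map from a sum of copies of $A'^*$ to $(A'^*)^7$. Let $\lambda$ be the minimal length in $A'^*$ for an $R$-invariant metric. By irreducibility the vectors of length $\lambda$ span. So the image of the Fox matrix, of rank $\rho\leq7w$, contains $\rho$ independent vectors of length at most $\ell\lambda$. By Minkowski's theorem its saturation has covolume at least $(\lambda/\sqrt\rho)^\rho$. The torsion has order at most $(\ell\sqrt\rho)^\rho$, as required.
\end{proof}

\begin{lemma}\label{lem:lattices}
If $G\leq GL(V)$ is finite and irreducible and $m=\dim V>m_0$, then there are at most $2^{(\gamma+\eta)m^2}$ isomorphism classes of $G$-lattices spanning $V$.
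\end{lemma}
\begin{proof}
Fix an invariant metric on $V\otimes\R$ and scale the lattice $L$ to have covolume one. There are non-zero $v\in L$ and $w\in L^*$ of length at most $\sqrt m$. The function $c(g)=w(gv)$ is integer-valued, so it is determined by approximations to $v$ and $w$ within $1/(10\sqrt m)$. Thus there are $m^{O(m)}$ possibilities for $c$.

The map $x\mapsto(g\mapsto w(gx))$ identifies $V$ with the span of the translates of $c$. It places $L$ between the lattice $L_0$ generated by those translates and the lattice $L^+$ of integer-valued functions in their span. Both depend only on $c$. Hadamard's inequality, applied to the orbits of $v$ and $w$, gives $[L^+:L_0]\leq m^m$.

Build up $L$ greedily. Put $L_{j+1}=L_j+\Z Gx_j$, with $x_j\in L$ chosen to maximize $\kappa_j=\log[L_{j+1}:L_j]$. The $\kappa_j$ are non-increasing. Stop when $\kappa_j\leq\kappa_*$, a large constant. There are at most $m^{9/10}\log m$ steps with $\kappa_j>m^{1/10}$, and each involves at most $m^m$ choices.

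For the other steps, let $\chi$ be the character of $V$. The mean of $\chi^2$ is $\dim\operatorname{End}_G V\leq m$. By Chebyshev's inequality, for each $s\leq2m^{1/5}$ we can fix $g_1,\dots,g_s\in G$ with $|\chi(g_i^{-1}g_{i'})|\leq m/2s$ whenever $i\neq i'$. A difference $y$ of two distinct subset sums of the $g_i$, with $u$ terms, has operator norm at most $u$ and squared Hilbert--Schmidt norm at least $um/2$. So $y$ has norm at most $s$ and rank at least $m/2s$. For an integer $2\leq\kappa\leq m^{1/10}+1$, we deduce two statements.
\begin{enumerate}[(a)]
\item There are $2^{O(m\log\kappa)}$ cyclic submodules of $V/L_j$ of order at most $2^\kappa$. Indeed, such a module has at most $2^{\kappa^2}$ additive endomorphisms, so it is killed by one of the $3^s$ elements $y$ with $s=\kappa^2+1$. By Lemma~\ref{lem:index}, the largest submodule of $V/L_j$ killed by $y$ has order at most $s^m$.
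\item If $\kappa_j\leq\kappa$, then $\log[L:L_j]=O(m\log\kappa)$. To see this, take $s=\kappa+1$. Two random subset sums agree on a given element of $L/L_j$ with probability at least $2^{-\kappa}$, and come from the same subset with probability $2^{-\kappa-1}$. So some $y$ kills a subgroup of index at most $2^{\kappa+1}$, and Lemma~\ref{lem:index} applies.
\end{enumerate}
By (b), there are $O(mh/2^h)$ steps with $2^h<\kappa_j\leq2^{h+1}$ and $\kappa_j\leq m^{1/10}$. By (a), each involves $2^{O(mh)}$ choices. As $\sum h^2/2^h$ converges, a large $\kappa_*$ leaves at most $2^{\eta m^2/2}$ possibilities for the lattice $L_j$ at which we stop.

Each element of $L/L_j$ is now fixed by a proportion at least $2^{-\kappa_*}$ of $G$, while $\chi(g)>m/2$ for a proportion at most $4/m$. So some $g$ with $\rk(g-1)\geq m/4$ fixes a subgroup of bounded index in $L/L_j$. Lemma~\ref{lem:index} gives $\log[L:L_j]\leq m+O(1)$.

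Finally, pass from $L_j$ to $L$ one simple module $S$ at a time. These modules have bounded order, so each step allows $O(m)$ types $S$. If $L'$ is the current lattice, the number of homomorphisms $S\to V/L'$ is $|(S\otimes L'^*)_G|\leq|S|^{\gamma m}$, by Lemma~\ref{lem:coinv}(ii). In total there are at most $2^{\gamma m^2+O(m\log m)}$ choices.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}
The main case is that of groups without lines.

\begin{prop}\label{prop:nolines}
There are at most $2^{\beta n^2+o(n^2)}$ isomorphism classes of $n$-dimensional crystallographic groups with no lines.
\end{prop}
\begin{proof}
Fix $\eta>0$ and take $e\geq2$ as in Lemma~\ref{lem:decay}. Put $\varepsilon=\eta/\log e$. Choose $m_0$ so that the lemmas of Section~\ref{s:large} hold with $\varepsilon$ in place of $\eta$, and let $E=E(m_0)$. Below, ``bounded'' means independent of $n$ and $\Gamma$, while the constants in $O(\eta)$ are absolute.

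Let $G_*$ be the image of the holonomy group on the sum of the large constituents. By Lemma~\ref{lem:largegroups}, we may fix this linear group and its decomposition into constituents at the cost of a factor $2^{\eta n^2}$. We will count a quotient $\Gamma_0$ of $\Gamma$, and then recover $\Gamma$ by a sequence of extensions by irreducible lattices.

\smallskip\noindent\emph{Step 1: a finite ambient group.}
For a set $I$ of small constituents, let $H_I$ be the image of $\Gamma$ in $\Pi_I=\prod_{i\in I}P_i\times G_*$. Choose $I$ maximizing $E^{|I|}/[\Pi_I:H_I]$. For $i\in I$ we have
\[
[\Pi_I:H_I]=[\Pi_{I\setminus\{i\}}:H_{I\setminus\{i\}}]\,[P_i:H_I\cap P_i],
\]
so $N_i=H_I\cap P_i$ has index at most $E$ in $P_i$. In the same way,
\begin{equation}\label{eq:deep}
[P_i:H_{I\cup\{i\}}\cap P_i]\geq E\quad\text{for each small $i\notin I$.}
\end{equation}
There are $2^{O(n)}$ possibilities for $I$ and the pairs $(P_i,N_i)$, and we fix them. The group $H=H_I$ contains $\prod N_i$, and hence also the subgroup $G_*^{E!}$ generated by the $E!$-th powers in $G_*$. So $H$ corresponds to a subgroup of
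\[
X=\prod_{i\in I}P_i/N_i\times G_*/G_*^{E!},
\]
which has order $2^{O(n)}$ by (F1).

Apply Proposition~\ref{prop:container}, and pull the pair $(M,K)$ back to $\Pi_I$. We fix this pair and coset representatives for $H\cap K$ in $H$, at the cost of a factor $2^{\eta n^2+O(n)}$. This determines $Y=HK$, in which $K$ has bounded index.

\smallskip\noindent\emph{Step 2: the group $\Gamma_0$.}
Let $I_0$ be the set of $i\in I$ for which $K$ has trivial image in $G_i$. Put $I_1=I\setminus I_0$ and $a=\sum_{i\in I_1}\dim V_i$. Let
\[
\pi\colon\Pi_I\to\prod_{i\in I_1}P_i\times\prod_{i\in I_0}G_i\times G_*
\]
be the natural map, and set $\Gamma_0=\pi(H)$. The image $B_0$ of $\Gamma_0$ in $\prod_{I_0}G_i$ has bounded order.

The group $\pi(H\cap K)$ has bounded index in $\pi((H\cap K)M)$. So, up to $2^{O(n)}$ choices, $\Gamma_0$ is determined by the image $B$ of $H\cap K$ in $Z=\pi(K)/\pi(M)$. This image is a $Y$-submodule.

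Let $K_1$ be the projection of $K$ to $\prod_{I_1}P_i$. Its image in each $G_i$ is non-trivial and normal, so its holonomy fixes no vector. There is an exact sequence of $Y$-modules
\[
0\to Z_*\to Z\to Z_1\to0,
\]
where $Z_1$ is a quotient of $K_1^{\ab}$, and $Z_*$ is a quotient of a normal subgroup of $G_*$. Both have order at most $4^n$, by Lemma~\ref{lem:ab}. The submodule $B$ is determined by three choices.

First, its image $B_1\leq Z_1$ has at most $2^{\beta a^2+O(n)}$ possibilities, by Lemma~\ref{lem:submodules}. Second, Lemma~\ref{lem:generators} shows that every subquotient of the module $Z_*$ has at most $\varepsilon n$ generators. So $B\cap Z_*$ has at most $4^{\varepsilon n^2}$ possibilities. Third, the submodules with these data, if any, are parametrized by $\Hom_Y(B_1,Z_*/(B\cap Z_*))$. The generator bound gives $|\Hom_Y(S,Z_*/(B\cap Z_*))|\leq|S|^{\varepsilon n}$ for every simple module $S$. So this last group has order at most $4^{\varepsilon n^2}$.

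In total there are at most $2^{\beta a^2+O(\eta)n^2}$ possibilities for $\Gamma_0$, together with its maps to $G_*$ and to the $G_i$ with $i\in I_0$.

\smallskip\noindent\emph{Step 3: the remaining constituents.}
Now restore the missing factors $P_i$ one at a time. Take first the $i\in I_0$, then the small $i\notin I$, and finally the large $i$. Each step passes from a quotient $\Delta$ of $\Gamma$ to the image of $\Gamma$ in $\Delta\times P_i$.

In every case the kernel $A$ of the map to $\Delta$ is a lattice spanning $V_i$, and the extension class is torsion. For $i\in I_0$ and for large $i$, this holds because the action of $\Gamma$ on $V_i$ already factors through $\Gamma_0$, where it is known. For small $i\notin I$, it follows from \eqref{eq:deep}, which also shows that $V_i$ is a deep representation of $\Delta$.

Put $m=\dim V_i$. By Lemmas~\ref{lem:deep} and~\ref{lem:lattices}, the number of possibilities for the $\Delta$-lattice $A$ is at most $2^{\eta n+O(1)}$ if $V_i$ is small, and at most $2^{(\gamma+\eta)m^2}$ if it is large.

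It remains to bound $t(\Delta,A^*)$. Let $j_1$ and $j_2$ be the total dimensions of the small and of the large constituents whose factors $P_{i'}$ are already present in $\Delta$. Let $\Lambda\lhd\Delta$ be the lattice of rank $j_2$ added in the earlier large steps. Then $\Delta/\Lambda$ is a subdirect product of $G_*$, $B_0$ and a crystallographic group of dimension $j_1$. So the kernel of $\Delta\to G_i$ has a series, normal in $\Delta$, with the four factors $N$ listed below. For each we bound $\tau=\log|\Tor(N^{\ab}\otimes A^*)_\Delta|$.
\begin{enumerate}[(i)]
\item $N$ is a normal subgroup of $G_*$. The module $N^{\ab}$ has at most $\varepsilon n$ generators, and $|eN^{\ab}|\leq2^{\eta n}$. Treating $eN^{\ab}$ and $N^{\ab}/eN^{\ab}$ separately gives $\tau\leq\eta nm+\varepsilon nm\log e=2\eta nm$.
\item $N$ is a subgroup of $B_0$. Then $\tau=O(m)$.
\item $N$ is crystallographic of dimension $j_1$, with first Betti number $b$. Apply Lemma~\ref{lem:coinv}(ii) and Lemma~\ref{lem:ab} to the torsion of $N^{\ab}$, and Lemma~\ref{lem:coinv}(i) to its free quotient. This gives $\tau\leq2\gamma(j_1-b)m+bm\leq2\gamma j_1m$.
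\item $N=\Lambda$. Lemma~\ref{lem:coinv}(i) gives $\tau\leq j_2m\leq2\gamma j_2m$.
\end{enumerate}
Also, $t(G_i,A^*)=|H^2(G_i;A)|$ is bounded if $V_i$ is small, and is at most $2^{\eta m^2}$ if it is large, by Lemma~\ref{lem:H2}. Put $j=j_1+j_2$. Repeated use of Lemma~\ref{lem:five} shows that the logarithm of the number of choices in this step is at most
\[
2\gamma jm+\gamma m^2+O(\eta)nm=\gamma\bigl((j+m)^2-j^2\bigr)+O(\eta)nm.
\]
As $j$ increases from $a$ to $n$, these add up to $\gamma(n^2-a^2)+O(\eta)n^2$. Since $\gamma<\beta$, combining this with Step~2 gives at most $2^{\beta n^2+O(\eta)n^2}$ groups. Finally let $\eta$ tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Proposition~\ref{prop:nolines}, for large $n$ there are at most $2^{0.669n^2}$ groups without lines in each dimension up to $n$. We add the lines one at a time. Each step replaces a crystallographic group $\Delta$ of dimension less than $n$ by a subdirect product of $\Delta$ and $P$, where $P$ is $\Z$ or the infinite dihedral group. Let $N$ be the intersection of the new group with $P$. By Lemma~\ref{lem:ab}, there are at most $4^n$ homomorphisms $\Delta\to\{\pm1\}$.

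If $N$ contains a reflection, then $[P:N]\leq2$, and Goursat's lemma leaves at most $3\cdot4^n$ possibilities. Otherwise $N\cong\Z$, with at most $4^n$ possible actions of $\Delta$. For each action, apply Lemma~\ref{lem:five} to its kernel and use Lemmas~\ref{lem:coinv}(i) and~\ref{lem:ab}. This bounds the number of torsion extension classes by $2\cdot4^n$.

Each line therefore multiplies the count by at most $2^{4n+3}$. Summing over the number of lines, from $0$ to $k$, proves the theorem.
\end{proof}

\end{document}
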